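# Hidden immiscibility in a quantum degenerate mixture of magnetic and nonmagnetic atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the ground state of a trapped mixture of a magnetic and a nonmagnetic Bose-Einstein condensate, such as ¹⁶⁸Er-¹⁷⁴Yb, in three-dimensional Gross-Pitaevskii theory at large atom numbers. We prove that beyond a critical interspecies scattering length $a_c$ the species demix but the clouds do not separate. Field-aligned domains form on the scale $(\xi R^2)^{1/3}$, where $\xi$ is the healing length and $R$ the cloud radius. On larger scales the profiles stay frozen at those of the miscible state at $a_c$. For any nonzero differential sag these profiles overlap if and only if the uncoupled clouds do. Coarse in-trap images thus determine $\min(a_{12},a_c)$ and nothing more about the interspecies scattering length $a_{12}$. For Er-Yb the relevant threshold is $86\,a_0$, instead of the $145\,a_0$ used previously.

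## I. Introduction

Quantum degenerate mixtures with magnetic atoms now range from Er-Dy [1] to pairs of Dy isotopes [2,3]. For each new mixture one of the first unknowns is the interspecies scattering length $a_{12}$, and the first available evidence is often the shape of the clouds. Schäfer, Haruna, and Takahashi [4] realized a double Bose-Einstein condensate (BEC) of magnetic ¹⁶⁸Er and nonmagnetic ¹⁷⁴Yb. Removing one species before release did not appreciably alter the expanded cloud of the other. They concluded that the mixture is miscible and, from the criterion for contact interactions, that $|a_{12}|<145\,a_0$, with $a_0$ the Bohr radius.

This reasoning assumes that immiscible condensates separate on the scale of the cloud, as they do with contact interactions [5]. Dipolar forces are known to complicate the picture. They lower the instability threshold of a uniform mixture [6,7]. Numerical studies have found interface patterns [8], roton immiscibility [6,7], alternating domains [9,10], and recently microphases whose spacing is set by the confinement [11]. These studies concern linear stability or particular traps and atom numbers. To our knowledge, the ground state of a large, three-dimensionally trapped mixture beyond the threshold has not been characterized.

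Here we obtain its coarse-grained profiles, prove that they overlap, and find the orders of the domain size and of the finite-size shift of the threshold. The domain exponent is the one familiar from uniaxial ferromagnets, and we borrow from that field the strategy of matching a construction with an ansatz-free lower bound [12]. The improvement over Ref. [4] is theoretical. It concerns the state of the double condensate and what can be inferred from it, and we report no new measurement.

Section II defines the model. Section III contains two theorems, their proofs, and the consequences for Er-Yb. Section IV discusses the range of validity.

## II. Model

Species 1 (Er) is polarized along the vertical axis $z$, as in Ref. [4], and species 2 (Yb) is nonmagnetic. The ground-state densities $n_i$ minimize

$$
\int\Big\{\sum_{i}\Big[\frac{\hbar^2}{2m_i}|\nabla\sqrt{n_i}|^2+U_in_i+\frac{g_i}{2}n_i^2\Big]+g_{12}n_1n_2+\frac{g_{dd}}{2}n_1(3P-1)n_1\Big\}
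$$

at fixed atom numbers $N_i$. Here $g_i=4\pi\hbar^2a_i/m_i$, $g_{dd}=4\pi\hbar^2a_{dd}/m_1$, and $g_{12}=2\pi\hbar^2a_{12}(m_1^{-1}+m_2^{-1})$. The operator $P$ multiplies by $k_z^2/k^2$ in Fourier space, so that $0\le P\le1$ and $\Delta P=\partial_z^2$. We assume $a_1>a_{dd}>0$ and $a_2>0$.

The uniform mixture becomes unstable [6,7] at $|g_{12}|=g_c=\sqrt{g_2(g_1-g_{dd})}$. The corresponding scattering length is

$$
a_c=\frac{2\sqrt{m_1m_2}}{m_1+m_2}\sqrt{a_2(a_1-a_{dd})}.\tag{1}
$$

Let $R$ and $\mu$ be the mean Thomas-Fermi radius and the chemical potential of the Yb cloud alone. We measure lengths in units of $R$ and energies in units of $\mu^2R^3/g_2$, and set

$$
u=\frac{g_cn_1}{\mu},\quad v=\frac{g_2n_2}{\mu},\quad p=u+v,\quad \gamma=\frac{a_{12}}{a_c},\quad D=\frac{3a_{dd}}{a_1-a_{dd}}.
$$

The energy becomes $E=\varepsilon^2K+T_\gamma$, where

$$
K=\int\big(\alpha|\nabla\sqrt u|^2+|\nabla\sqrt v|^2\big),\qquad
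T_\gamma=\int(V_1u+V_2v)+Q_\gamma(u,v),
$$

$$
Q_\gamma(u,v)=\tfrac12\|u\|^2+\tfrac12\|v\|^2+\gamma\int uv+\tfrac D2\|P^{1/2}u\|^2 .
$$

Norms without subscript are $L^2$ norms, and $\alpha=m_2g_2/(m_1g_c)$. The small parameter is $\varepsilon=\xi/R=(15N_2a_2/a_{\rm ho})^{-2/5}$, with $a_{\rm ho}$ the mean oscillator length of Yb. The scaled traps are

$$
V_i=\tfrac12\big[c_{ix}x^2+c_{iy}y^2+c_{iz}(z-z_i)^2\big],
$$

with arbitrary positive curvatures and differential gravitational sag $z_1-z_2$.

Admissible pairs $(u,v)$ are nonnegative and square integrable, with finite second moments and prescribed positive integrals. Large atom number means $\varepsilon\to0$ with these integrals, $V_i$, $\alpha$, and $D$ fixed. We take $-1<\gamma\le\Gamma$ for an arbitrary fixed $\Gamma>1$. Ground states then exist by the usual compactness argument. Constants $C$ depend only on the fixed quantities.

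For $-1<\gamma\le1$ the form $Q_\gamma$ is strictly positive. This includes the endpoint, because $Q_1=\frac12\|u+v\|^2+\frac D2\|P^{1/2}u\|^2$ and $P$ has no kernel in $L^2$. Minimizing sequences of $T_\gamma$ are bounded in $L^2$ and confined by the traps. Hence $T_\gamma$ has a unique minimizer $(u_\gamma,v_\gamma)$, which is even in $x$ and in $y$. It is characterized by

$$
\begin{aligned}
W_1&:=V_1-\mu_1+u_\gamma+\gamma v_\gamma+DPu_\gamma\ge0, & W_1u_\gamma&=0,\\
W_2&:=V_2-\mu_2+\gamma u_\gamma+v_\gamma\ge0, & W_2v_\gamma&=0,
\end{aligned}\tag{2}
$$

with constants $\mu_i$. For any admissible pair,

$$
T_\gamma[u,v]-\min T_\gamma=\int(W_1u+W_2v)+Q_\gamma(u-u_\gamma,v-v_\gamma).\tag{3}
$$

We call $S(\gamma)=\int u_\gamma v_\gamma$ the overlap. Quantities at $\gamma=1$ carry a star: $u_*$, $v_*$, $p_*$, $S_*$, and $T_*=\min T_1$.

Translating both clouds by $\mathbf t$ changes only the trap energy. The change is a nonnegative quadratic polynomial in $\mathbf t$ that vanishes at zero, so it is at most $C|\mathbf t|^2$. Equation (3) therefore bounds $Q_\gamma$ on the difference quotients of the minimizer. For $|\gamma|<1$ this gives $u_\gamma,v_\gamma\in H^1$. For $\gamma=1$ it gives $p_*,P^{1/2}u_*\in H^1$. Since $\|\nabla P^{1/2}u_*\|=\|\partial_zu_*\|$, we obtain

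$$
p_*,\;Pu_*\in H^1,\qquad \partial_zu_*,\;\partial_zv_*\in L^2.\tag{4}
$$

In particular, neither critical profile can jump along the field.

## III. Results

We begin with the critical profiles. Without dipolar forces two Thomas-Fermi clouds in different traps are completely separated at the threshold. Any $D>0$ changes this.

**Theorem 1.** *Let $z_1\ne z_2$. Then $S_*>0$ if and only if $S(0)>0$. In particular, $S_*>0$ whenever $0<|z_1-z_2|<Z$, where $Z$ is the vertical radius of the Yb cloud alone.*

The proof uses the following lemma. Its duality and barrier arguments follow the theory of adjoint elliptic equations [13].

**Lemma.** *Let $X$ be one of the coordinates $x,y,z$. Let $b$ be measurable and even in $X$, with $0\le b\le1$. Let $w\in L^2_{\rm loc}$ be odd in $X$, with $bw\in L^2$ and*

$$
w+DP(bw)=\kappa X,\qquad\kappa>0.\tag{5}
$$

*Then $w\ge0$ in the half-space $X>0$, and $w$ does not vanish identically on any ball in it.*

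*Proof.* By truncation and mollification, choose smooth, even, compactly supported $b_n$ with $0\le b_n\le1$ and $b_nw\to bw$ in $L^2$. Let $f$ be smooth, compactly supported, odd in $X$, and nonnegative for $X>0$. The operator $1+Db_nP$ has the inverse

$$
1-Db_nP^{1/2}\big(1+DP^{1/2}b_nP^{1/2}\big)^{-1}P^{1/2},
$$

whose norm is at most $1+D$. The solution of $\zeta+Db_nP\zeta=-f$ is odd and compactly supported. Its Newton potential $\psi=\Delta^{-1}\zeta$ is odd, decays at infinity, and solves

$$
\Delta\psi+Db_n\partial_z^2\psi=-f.
$$

By elliptic regularity and the maximum principle, $\psi\ge0$ for $X>0$. Far along the positive $X$ axis, $\psi=-(4\pi r^2)^{-1}\int X\zeta+O(r^{-3})$, so $\int X\zeta\le0$. Using Eq. (5),

$$
\int fw=-\kappa\int X\zeta-D\int\zeta\,P[(b_n-b)w]\ge-D(1+D)\|f\|\,\|(b_n-b)w\|.
$$

Letting $n\to\infty$ proves $w\ge0$ for $X>0$.

Applying $\Delta$ to Eq. (5) gives $\int w\,(\Delta\phi+Db\,\partial_z^2\phi)=0$ for compactly supported $C^2$ functions $\phi$. Suppose that $w=0$ on a ball of radius $r_0$ about $\mathbf r_0$. Take a concentric ball of radius $r_1>r_0$ in the half-space, and let $\phi=(r_1^2-|\mathbf r-\mathbf r_0|^2)_+^j$. Between the two spheres,

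$$
\Delta\phi+Db\,\partial_z^2\phi\ge j\,(r_1^2-|\mathbf r-\mathbf r_0|^2)^{j-2}\big[4(j-1)r_0^2-2(3+D)r_1^2\big],
$$

which is positive for large $j$. Thus $w=0$ on the larger ball. Chains of such balls give $w\equiv0$, contradicting Eq. (5). ∎

*Proof of Theorem 1.* If $S(0)=0$, then $(u_0,v_0)$ also minimizes $T_1$, so $S_*=0$.

Conversely, assume $S_*=0$. We will show that $(u_*,v_*)=(u_0,v_0)$. We drop the stars and choose coordinates with $z_2=0<z_1$. Define

$$
h=\mu_2-V_2,\qquad\Omega=\{h>0\},\qquad\Phi=V_1-\mu_1+DPu.
$$

By Eq. (4), $\Phi\in H^1_{\rm loc}$. Write $\Phi_-=\max(-\Phi,0)$. Since $uv=0$, Eq. (2) gives

$$
p\ge h,\qquad v=h\ \text{ where }v>0,\qquad u=\Phi_-\mathbf 1_{\{v=0\}}.\tag{6}
$$

*Step 1: the species occupy whole columns.* By Eq. (4), $u$ and $v$ are continuous on almost every vertical line. On a vertical chord of the ellipsoid $\Omega$ we have $p>0$. The disjoint open sets $\{u>0\}$ and $\{v>0\}$ therefore cover the chord, and one of them is empty. Hence $v=(1-\chi)h_+$, where $\chi(x,y)$ equals 1 on the Er chords and 0 on the Yb chords. In particular, $v$ is even in $z$.

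On Er chords $\Phi=-u\le-h$, while on Yb chords $W_1\ge0$ gives $\Phi\ge-h$. Moreover, $\partial_zu=-\chi\,\partial_z\Phi$ in $\Omega$, so

$$
\Delta\Phi+D\,\partial_z(\chi\,\partial_z\Phi)=\Delta V_1\quad\text{in }\Omega.\tag{7}
$$

This equation is uniformly elliptic and in divergence form, with bounded coefficients and a constant source. We use two standard facts about such equations [14]. Weak solutions are continuous. A nonnegative solution of the homogeneous equation on a connected open set is either strictly positive or identically zero.

*Step 2: there are no Er columns.* Let a check denote reflection in $z$, and set $w=\check\Phi-\Phi$. The set $\{v=0\}$ is symmetric, and $t\mapsto t_-$ has slopes in $[-1,0]$. Equation (6) thus gives $u-\check u=bw$ with an even function $0\le b\le1$. By the definition of $\Phi$,

$$
w+DP(bw)=2c_{1z}z_1\,z .
$$

Since $\chi$ does not depend on $z$, $w$ also solves the homogeneous form of Eq. (7). The Lemma and the second standard fact give $w>0$ in the upper half of $\Omega$.

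Suppose that both kinds of chord occur with positive measure. The horizontal projection of $\Omega$ is connected, so it contains a point whose every neighborhood meets both kinds in positive measure. By continuity, $\Phi=-h$ on the entire chord through that point. As $h$ is even, $w=0$ there, which is a contradiction.

Since $v\ne0$, all chords are Yb chords. Thus $v=h_+$, and the normalization gives $v=v_0$.

*Step 3: the Er cloud is also undisturbed.* We now have $u=p-v\in H^1$. Define $\nu=\Phi_--u=\Phi_-\mathbf 1_\Omega$, which also lies in $H^1$. It remains to prove $\nu=0$, because $u=\Phi_-$ is condition (2) at $\gamma=0$.

With $b=\mathbf 1_{\{u>0\}}$ we have $\nabla u=-b\nabla\Phi$, and hence

$$
\partial_x\Phi+DP(b\,\partial_x\Phi)=c_{1x}x.
$$

The Lemma gives $x\,\partial_x\Phi\ge0$, and likewise $y\,\partial_y\Phi\ge0$. Since also $\nabla\nu=-\mathbf 1_{\{\nu>0\}}\nabla\Phi$, both $u$ and $\nu$ are even and nonincreasing in $|x|$ and in $|y|$. But $u$ vanishes in $\Omega$, so it vanishes in the whole slab $|z|<Z$. Write $u=u^\uparrow+u^\downarrow$ for its parts above and below the slab.

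Each $f\in\{u^\uparrow,\nu,u^\downarrow\}$ satisfies $f\,\partial_z\Phi=-f\,\partial_zf$. Integration gives the force balance

$$
c_{1z}\int(z-z_1)f=-DJ(f,u),\qquad J(f,f')=\int f\,\partial_zPf'.\tag{8}
$$

The form $J$ is antisymmetric. After a horizontal Fourier transform, $\partial_zP$ equals $\partial_z$ plus the integral operator with kernel $\frac12k_\perp^2\,\mathrm{sgn}(z-z')e^{-k_\perp|z-z'|}$. If $f$ lies above $f'$, the local term drops out and

$$
J(f,f')=\frac12\sum_{X=x,y}\iint\partial_Xf(\mathbf r)\,\frac{z-z'}{2\pi|\mathbf r-\mathbf r'|^3}\,\partial_Xf'(\mathbf r').
$$

The two derivatives are odd in $X$ and have the same sign for $X>0$. The kernel decreases with horizontal distance. Folding the integrals onto $X,X'>0$ therefore shows that $J(f,f')\ge0$: stacked clouds attract.

If $u^\uparrow$ and $u^\downarrow$ were both nonzero, Eq. (8) would place the center of mass of $u^\uparrow$ at or below $z_1$ and that of $u^\downarrow$ at or above $z_1$. This is impossible. Only one part is present, and by Eq. (8) its center is at $z_1>0$. Thus $u=u^\uparrow$ and $z_1\ge Z$, which proves the last claim of the theorem.

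Finally, Eq. (8) would place the center of a nonzero $\nu$ at or above $z_1$, although $\nu$ lies inside the slab. Hence $\nu=0$. ∎

We next restore the kinetic energy and pass beyond the threshold. For $\gamma\ge1$ define

$$
\delta=\gamma-1,\qquad d=(\varepsilon^2\delta)^{1/6},\qquad e=\min E-T_* .
$$

Imaging at resolution $\ell$ is modeled by the convolution $B_\ell$ with the normalized kernel $\exp(-r/\ell)/(8\pi\ell^3)$.

**Theorem 2.** *Let $(u,v)$ be any ground states of $E$, with $\varepsilon\to0$ and $\gamma\le\Gamma$ possibly varying. All convergence of densities is in $L^2$.*

*(a) For fixed $\gamma\in(-1,1)$, $(u,v)\to(u_\gamma,v_\gamma)$. If $\delta\ge0$ and $\delta/\varepsilon\to0$, then $(u,v)\to(u_*,v_*)$.*

*(b) If $\delta\ge\varepsilon$, then $0\le e\le Cd^2$ and $\int uv\le C(\varepsilon/\delta)^{2/3}$.*

*(c) Let $\delta/\varepsilon\to\infty$ and $\ell\to0$. If $\ell/d\to\infty$, then $(B_\ell u,B_\ell v)\to(u_*,v_*)$. If $\ell/d\to0$, then $B_\ell u-u\to0$ and $B_\ell v-v\to0$, so the overlap of the blurred densities tends to zero.*

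*(d) If $\delta/\varepsilon\to\infty$ and $S_*>0$, then $\liminf e/d^2>0$.*

When $S_*>0$, demixing thus occurs at $\delta$ of order $\varepsilon\propto N_2^{-2/5}$. Beyond that point the mixture looks separated at resolutions finer than $d$, and looks like the miscible critical state at resolutions coarser than $d$. In this sense the domain size is of order $dR=(\xi R^2)^{1/3}\delta^{1/6}$.

*Proof.* For $\gamma\ge1$, Eq. (3) writes $e$ as a sum of nonnegative terms,

$$
e=\varepsilon^2K+\delta\int uv+\int(W_1u+W_2v)+\tfrac12\|p-p_*\|^2+\tfrac D2\|P^{1/2}(u-u_*)\|^2,\tag{9}
$$

with $W_i$ taken at $\gamma=1$. For $f\ge0$ the exponential kernel gives

$$
|\nabla B_\ell f|\le\frac{B_\ell f}{\ell},\qquad\int|\nabla\sqrt{B_\ell f}|^2\le\frac{\|\nabla B_\ell f\|_1}{4\ell}.\tag{10}
$$

For $|\gamma|\le1$, blurring does not increase the convex, translation-invariant form $Q_\gamma$. It raises the trap energy by a constant times $\ell^2$. Hence, for any admissible pair,

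$$
T_\gamma[B_\ell u,B_\ell v]\le T_\gamma[u,v]+C\ell^2.\tag{11}
$$

*Step 1: a trial state for (b).* Let $\tilde u=B_du_*$ and $\tilde v=B_dv_*$. Divide space into slabs $jd\le x<(j+1)d$. Let $\bar u,\bar v$ be the averages of $\tilde u,\tilde v$ over $x$ within each slab, and set $\bar p=\bar u+\bar v$ and $\theta=\bar u/\bar p$.

For $s\in[0,1)$, let $\sigma_s=1$ where the fractional part of $x/d-s$ is less than $\theta$, and $\sigma_s=0$ elsewhere. The layered densities

$$
u_s=\bar p\,\sigma_s,\qquad v_s=\bar p\,(1-\sigma_s)
$$

are admissible and do not overlap. Their averages over $s$, and also their averages over $x$ within a slab, are $\bar u$ and $\bar v$. We bound the three terms that Eq. (3) gives for $T_1[u_s,v_s]-T_*$.

First, Eq. (10) implies $\bar u\le3\tilde u$ and $\bar v\le3\tilde v$. The average over $s$ of $\int(W_1u_s+W_2v_s)$ is therefore at most $3\int(W_1\tilde u+W_2\tilde v)$. By Eqs. (3) and (11), this is at most $Cd^2$. We fix an $s$ that obeys this bound.

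Second, the Poincaré inequality gives $\|\bar p-p_*\|\le Cd\,\|\nabla p_*\|$.

Third, $\|P^{1/2}(\tilde u-u_*)\|\le Cd$, again by Eqs. (3) and (11). Write $u_s-\tilde u=\partial_xF$ with $F=0$ on all slab faces. The length $\int_{jd}^x\sigma_s\,dx'$ is at most $d$ and is Lipschitz in $\theta$ with constant $d$. Within a slab,

$$
\bar p\,\nabla\theta=(1-\theta)\nabla\bar u-\theta\nabla\bar v.\tag{12}
$$

Using $k_x^2k_z^2/k^2\le k_z^2$, we find

$$
\|P^{1/2}(u_s-\tilde u)\|\le\|\partial_zF\|\le Cd\,\big(\|\partial_zu_*\|+\|\partial_zv_*\|\big).
$$

By Eq. (4), these three bounds give $T_1[u_s,v_s]\le T_*+Cd^2$.

We now smooth the walls. Within a slab, Eqs. (10) and (12) give $|\nabla\bar p|\le\bar p/d$ and $d|\nabla\theta|\le1$. Each slab has at most four surfaces of discontinuity, including its faces, and they have bounded slope. The total variations of $u_s$, $v_s$, $u_s^2$, and $v_s^2$ are thus at most $C(\|\bar p\|_1+\|\bar p\|^2)/d\le C/d$.

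Take $(B_\lambda u_s,B_\lambda v_s)$ as the trial state. By Eq. (10), it has $K\le C/(\lambda d)$. Because $u_sv_s=0$,

$$
2u_s(\mathbf r)v_s(\mathbf r+\mathbf t)\le|u_s^2(\mathbf r+\mathbf t)-u_s^2(\mathbf r)|+|v_s^2(\mathbf r+\mathbf t)-v_s^2(\mathbf r)|.
$$

The right side integrates to at most $C|\mathbf t|/d$, so the overlap of the trial state is at most $C\lambda/d$. With Eq. (11),

$$
e\le C\Big(d^2+\lambda^2+\frac{\varepsilon^2}{\lambda d}+\frac{\delta\lambda}{d}\Big).
$$

Choose $\lambda=\varepsilon/\sqrt\delta$. Since $d^3=\varepsilon\sqrt\delta$, and $\lambda\le d$ for $\delta\ge\varepsilon$, we obtain $e\le Cd^2$. Equation (9) then gives $\int uv\le e/\delta\le C(\varepsilon/\delta)^{2/3}$. This proves (b).

*Step 2: coarse scales.* We claim that

$$
\ell\to0,\quad e/\ell^2\to0\quad\Longrightarrow\quad(B_\ell u,B_\ell v)\to(u_*,v_*).\tag{13}
$$

Let $f=B_\ell(u-u_*)$. The Fourier multiplier of $B_\ell$ is $(1+\ell^2k^2)^{-2}\le1/(\ell k)$. By Eq. (9),

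$$
\|\partial_zf\|\le\ell^{-1}\|P^{1/2}(u-u_*)\|\to0 .
$$

Equation (9) also gives $p\to p_*$, and hence $|f|\le B_\ell(p+p_*)\to2p_*$. Comparing $f$ with its vertical translate by $2L$ yields

$$
\|f\|\le2\|f\,\mathbf 1_{\{|z|>L\}}\|+2L\|\partial_zf\|.
$$

Letting first $\varepsilon\to0$ and then $L\to\infty$ shows that $f\to0$. Since $B_\ell u_*\to u_*$ and $v=p-u$, the claim follows.

*Step 3: fine scales.* We claim that

$$
\ell\to0,\quad e/\delta\to0,\quad\ell e/d^3\to0\quad\Longrightarrow\quad B_\ell u-u\to0,\quad B_\ell v-v\to0.\tag{14}
$$

The argument is of Modica-Mortola type [15]. Set $q=u-v$ and $Y=|p-p_*|+2\sqrt{uv}$. By Eq. (9) and the boundedness of $\delta$, $\|Y\|^2\le Ce/\delta$.

Let $H$ be $2q$ clipped to the interval $[-p_*,p_*]$. Since $|q|=p-2\min(u,v)$,

$$
|H-q|\le\big|p_*-|q|\big|\le Y,
$$

so $H-q\to0$. On the unclipped set $A=\{2|q|<p_*\}$ the same inequality gives $p_*\le2Y$, and then $p\le3Y$. Everywhere,

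$$
|\nabla q|\le2\sqrt p\,\big(|\nabla\sqrt u|^2+|\nabla\sqrt v|^2\big)^{1/2}.
$$

The function $G=H|H|^{1/2}$ therefore satisfies

$$
\|\nabla G\|_1\le\frac32\int\sqrt{p_*}\,\big(|\nabla p_*|+2|\nabla q|\mathbf 1_A\big)\le C+C\|Y\|\sqrt K\le C\Big(1+\frac e{d^3}\Big).
$$

For any two points, $|H(\mathbf r)-H(\mathbf r')|^{3/2}\le\sqrt2\,|G(\mathbf r)-G(\mathbf r')|$. Jensen's inequality gives

$$
\|B_\ell H-H\|_{3/2}^{3/2}\le C\ell\,\|\nabla G\|_1\to0.
$$

Since $|H|\le p_*\in H^1\subset L^6$, interpolation upgrades this to convergence in $L^2$. Thus $B_\ell q-q\to0$. Together with $p\to p_*$, this proves the claim.

*Step 4: parts (c) and (d).* Part (c) follows by inserting $e\le Cd^2$ into Eqs. (13) and (14).

For (d), suppose that $e/d^2\to0$ along a sequence. Both implications then apply with $\ell=d$, and together they give $(u,v)\to(u_*,v_*)$. Hence $\int uv\to S_*>0$, contradicting (b).

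*Step 5: part (a).* For fixed $|\gamma|<1$, use the trial state $(B_\ell u_\gamma,B_\ell v_\gamma)$ with $\ell=\sqrt\varepsilon$. Equations (10) and (11) give $\min E-\min T_\gamma\le C\varepsilon$. Convergence follows from Eq. (3), since $Q_\gamma$ is coercive in $L^2$.

For $0\le\delta=o(\varepsilon)$, the trial state $(B_\ell u_*,B_\ell v_*)$ gives

$$
e\le C\Big(\delta+\ell^2+\frac{\varepsilon^2\eta(\ell)}{\ell^2}\Big),\qquad\eta(\ell)=\ell\,\big(\|\nabla B_\ell u_*\|_1+\|\nabla B_\ell v_*\|_1\big).
$$

Here $\eta(\ell)\to0$ as $\ell\to0$, because $\ell\nabla B_\ell$ is uniformly bounded on $L^1$ and tends to zero on smooth, compactly supported functions. Taking $\ell=t\sqrt\varepsilon$ with arbitrarily small fixed $t$ shows that $e=o(\varepsilon)$.

Now set $\ell=\sqrt\varepsilon$. Equation (13) applies, and

$$
\|B_\ell u-u\|_1\le C\ell\,\|\nabla u\|_1\le C\ell\sqrt K\le C\sqrt{e/\varepsilon}\to0.
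$$

Thus $u\to u_*$ in measure. Since $0\le u\le p$ and $p\to p_*$ in $L^2$, the convergence holds in $L^2$. The same then holds for $v=p-u$. ∎

The domains are aligned with the field. In the regime of part (c), $u$ tends weakly to $u_*$, and $\|u\|^2=\int up-\int uv\to\int u_*p_*$. Consequently,

$$
\|u-u_*\|^2\to S_*,\qquad\|P^{1/2}(u-u_*)\|^2\le Cd^2 .
$$

For $S_*>0$ the modulation keeps a finite amplitude, while the mean of $k_z^2/k^2$ over its spectrum is $O(d^2)$.

We finally ask what observations reveal about $a_{12}$, assuming $S_*>0$. Distinct couplings in $(-1,1]$ have distinct profiles, as we now show. Adding the minimality inequalities for two couplings shows that $S$ is nonincreasing, so $S(\gamma)\ge S_*>0$. Suppose that two couplings shared a minimizer. Subtracting their conditions (2) would make $u$ constant on $\{v>0\}$ and $v$ constant on $\{u>0\}$. Both constants would be positive because $S>0$. Then $u$ would be a nonzero, integrable multiple of an indicator function, which contradicts $\partial_zu\in L^2$.

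By Theorem 2, all fixed couplings $\gamma\ge1$ share the same coarse profiles. **In the large-atom-number limit, in-trap profiles taken at a resolution coarser than the domains therefore determine exactly $\min(a_{12},a_c)$.**

A complementary statement holds for the removal of one species. Compare the energy released by the mixture when the trap is switched off with the sum of the two energies released when either partner is suddenly removed at that moment. All kinetic and intraspecies terms cancel. The difference is exactly $I=\gamma\int uv$, and for fixed $\gamma$ Theorem 2 gives

$$
\lim_{\varepsilon\to0}I=\begin{cases}\gamma S(\gamma),&-1<\gamma\le1,\\[2pt]0,&\gamma>1.\end{cases}\tag{15}
$$

The limit jumps from $S_*$ to zero at the threshold, although the coarse profiles do not change. A null result in this energy comparison is consistent both with weak coupling and with immiscibility. It is a nonzero signal that bounds the scattering length from above. If $I\ge I_0>0$ and $\gamma\le\Gamma$, part (b) yields

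$$
a_{12}\le a_c\big(1+C\varepsilon I_0^{-3/2}\big).\tag{16}
$$

For ¹⁶⁸Er at the field of $0.4$ G used in Ref. [4], lattice spectroscopy gives $a_1=137(1)\,a_0$ [16]. The dipolar length is $a_{dd}\approx66\,a_0$, and $a_2=105\,a_0$ for ¹⁷⁴Yb [17]. These values give $D\approx2.8$ and

$$
a_c\approx86\,a_0 .
$$

Even the conservative value $a_1=200\,a_0$ adopted in Ref. [4] gives only $119\,a_0$. With $N_2=1.5\times10^4$ and trap frequencies of $(55,70,190)$ Hz, the vertical Yb radius is about $1.7\,\mu$m and the sag is about $6.9\,\mu$m. In the harmonic approximation, the condition of Theorem 1 then holds if the two vertical frequencies are unequal and differ by less than 10%.

## IV. Discussion

For a large magnetic-nonmagnetic double BEC, overlapping clouds are not evidence of miscibility. Raising $a_{12}$ beyond $a_c$ changes only the fine structure of the mixture. The formula for $a_c$ was known from uniform systems. The new results are the freezing of the trapped profiles above $a_c$, the exact criterion for their overlap, the matching bounds on the domain energy and size, and the $N^{-2/5}$ shift of the onset. For Er-Yb, coarse profiles of a large sample either place $a_{12}$ below $86\,a_0$ or give no upper bound at all. No transition occurs at $145\,a_0$.

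These are asymptotic results of zero-temperature mean-field theory, and we have not evaluated the constants. The sample of Ref. [4] has $R\approx3.5\,\mu$m and $\varepsilon\approx0.05$. Its domain scale $(\xi R^2)^{1/3}\approx1.3\,\mu$m is comparable to the vertical radius. At such sizes, numerical work finds both visibly separated states and a miscible range that is widened by oblate confinement [7]. We therefore do not claim that the existing data establish $|a_{12}|<86\,a_0$, or that the true value exceeds $145\,a_0$. Theorem 1 also leaves open the case of exactly coincident trap centers, and Theorem 2 does not select among stripes, tubes, and branched patterns.

The results suggest two complementary measurements on larger Er-Yb samples. In-trap profiles fix $a_{12}$ below the threshold, and the drop in the release-energy difference of Eq. (15) locates the threshold itself. Together they could calibrate $a_{12}$ during a scan across an interspecies Feshbach resonance without resolving the domains.
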